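# A short proof of the shift-and-invert bounds for the top eigenvector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Kakade, Musco, Netrapalli and Sidford showed that inverse iteration with a stochastic linear solver finds the top eigenvector of $A^\top A$ in time $\tilde O((\mathrm{nnz}(A)+d\,\mathrm{sr}(A)/\mathrm{gap}^2)\log(1/\epsilon))$. They also proved an accelerated bound. We prove both bounds from first principles in two short propositions, with better logarithmic factors. The main observation concerns the unnormalized iterates. Their component orthogonal to the eigenvector contracts in expectation from every starting point, and their component along it moves by a summable amount. This removes the ratio potential, the acceptance test and the separate burn-in analysis. The same method proves the online theorem of that paper using only averaged stochastic gradient descent.

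## 1. Introduction

### Setting

Let $A\in\mathbb R^{n\times d}$ have rows $a_i$. Let $\Sigma=A^\top A$ have eigenvalues $\lambda_1>\lambda_2\ge\cdots$ and unit top eigenvector $v$. Put $P=I-vv^\top$ and
$$
\Delta=\lambda_1-\lambda_2,\qquad \mathrm{gap}=\Delta/\lambda_1,\qquad F=\|A\|_F^2,\qquad \mathrm{sr}(A)=F/\lambda_1,
$$
$$
N=\mathrm{nnz}(A),\qquad S=\frac{d\,\mathrm{sr}(A)}{\mathrm{gap}^2},\qquad W=N+N^{3/4}S^{1/4}.
$$
We delete zero rows and columns, so that $N\ge\max(n,d)$, and ignore the trivial case $d=1$. Time counts real arithmetic operations and random draws. Throughout, $\epsilon,p\in(0,1)$.

For a shift $\lambda>\lambda_1$, write
$$
B=\lambda I-\Sigma,\qquad \mu=\lambda-\lambda_1,\qquad \|x\|_B^2=x^\top Bx .
$$
Until Section 5 we are given numbers $\lambda,\hat\mu$ with
$$
\Delta/150\le\mu\le\Delta/8,\qquad \mu/2\le\hat\mu\le\mu. \tag{1}
$$
The theorems of [1] assume more. They take a shift with $\Delta/150\le\mu\le\Delta/100$, and their solvers use $\mu$ itself.

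### Previous results

The main theorem of Jin, Kakade, Musco, Netrapalli and Sidford [1, Theorem 16] finds a unit vector $x$ with $x^\top\Sigma x\ge(1-\epsilon)\lambda_1$, with probability $1-O(d^{-10})$, in time
$$
O\Big((N+S)\big(\log^2\tfrac d{\mathrm{gap}}+\log\tfrac1\epsilon\big)\Big). \tag{2}
$$
For $N\le S$, its accelerated form [1, Theorem 17] takes time
$$
O\Big(N^{3/4}S^{1/4}\log\tfrac d{\mathrm{gap}}\,\big(\log^2\tfrac d{\mathrm{gap}}+\log\tfrac1\epsilon\big)\Big). \tag{3}
$$
Shamir [2] had earlier separated $N$ from the gap, given a warm start. Garber and Hazan [3] found the shift-and-invert approach independently. The merged paper [4] keeps the proof in [1], and later papers such as [5, 6] use its reduction as a black box. Allen-Zhu's Katyusha X solver [7] can be used to remove the outer logarithm in (3).

Other analyses of inexact inverse iteration give weaker conclusions for this problem.

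- Comparing with the exact iteration [3, 8] requires solves whose precision depends on $\epsilon$. This gives higher powers of $\log(1/\epsilon)$.
- Wang, Wang, Garber and Srebro [9] use the potential of [1] and assume that every solve meets its tolerance. In every step of their last phase, the required error reduction is proportional to the initial potential.
- Results on preconditioned inverse iteration (see [10]) assume a deterministic preconditioner and a condition on the starting vector.

To my knowledge, the argument of [1, 4] is the simplest existing proof of (2). It tracks the ratio
$$
G(x)=\frac{\|Px\|_B}{\sqrt\mu\,|v^\top x|}.
$$
A solver that is accurate only in expectation may return a vector orthogonal to $v$, so $\mathbb E\,G$ can be infinite. That proof therefore adds an acceptance test on the norm and the Rayleigh quotient. It shows that the test keeps the iterates near $v$, bounds the rejection probability, and estimates the error conditioned on acceptance. A second analysis shows that a random start reaches the neighbourhood of $v$.

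### What is new

**Theorem 1.** *Given (1), one can compute a unit vector $x$ that satisfies $\|Px\|\le\epsilon|v^\top x|$ with probability at least $1-p$, in time*
$$
O\Big(W\big(\log^2\tfrac dp+\log\tfrac1\epsilon\big)\Big).
$$

The conclusion gives $(v^\top x)^2\ge1-\epsilon^2$, and hence both $|v^\top x|\ge1-\epsilon$ and $x^\top\Sigma x\ge(1-\epsilon)\lambda_1$. We always have $W\le2N+S$, and $W\le2N^{3/4}S^{1/4}$ when $N\le S$. So $p=d^{-10}$ gives (2) and (3) at full strength. In addition, the gap no longer appears inside the logarithms.

The main contribution is the proof of the reduction in Section 2. It takes expectations of the numerator and denominator separately and divides once, at the end. One recursion covers every iteration.

| Step | In [1] | Here |
|---|---|---|
| Reduction to linear systems | Eight statements, an acceptance test, two convergence analyses | One recursion and Markov's inequality (§2) |
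| Offline solver | SVRG, two variance bounds, a quoted acceleration theorem | One inequality for an epoch, telescoped (§3) |
| Online theorem | Rayleigh quotient estimation and a quoted streaming SVRG theorem | Averaged SGD (§4) |

Sections 2 and 3 are the entire proof of Theorem 1. Sections 4 and 5 are complements: they prove the online theorem and remove assumption (1). We do not revisit the statistical lower bound of [1].

Several ingredients are borrowed. The warm start and the two levels of solver accuracy come from [1]. Geometrically decreasing inner errors are classical in deterministic inverse iteration [11]. Separate estimates for an unnormalized numerator and denominator appear in the analysis of Oja's algorithm in [12]. The solver in Section 3 is SVRG [13] with the geometric epoch length of [14] and the momentum of [7]. That solver is not new, and our proof is a specialization of the argument in [7], shortened by using that the objective is quadratic.

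## 2. From eigenvectors to linear systems

A *halving solver* is a randomized procedure that takes vectors $b,s$ and returns $s'$ with
$$
\mathbb E\|s'-B^{-1}b\|_B\le\tfrac12\|s-B^{-1}b\|_B .
$$
Applying it $k$ times in succession, with fresh randomness, multiplies the expected error by at most $2^{-k}$.

**Algorithm.** Let $L=\lceil\log_2(32\sqrt d/p^2)\rceil$ and $T=L+\lceil\log_2(1/\epsilon)\rceil$. Write $c(x)=\|x\|^2/\|x\|_B^2$, with $c(0)=0$.

1. Draw $x_0\sim\mathcal N(0,I)$.
2. For $t=0,\dots,T-1$, start from $c(x_t)x_t$ and apply the solver with $b=x_t$. Apply it $L$ times if $t<L$, and three times otherwise. Call the result $x_{t+1}$.
3. Return $x_T/\|x_T\|$.

**Proposition 2.** *For any halving solver, with probability at least $1-0.9p$ we have $x_T\ne0$ and $\|Px_T\|\le\epsilon|v^\top x_T|$.*

*Proof.* For the analysis, replace $B$ by $B/\mu$ and $x_t$ by $\mu^tx_t$. In step $t$, this multiplies the exact solution, the starting point and the result by the same factor $\mu^{t+1}$. Directions and relative errors are unchanged. By (1), we may therefore assume
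$$
Bv=v,\qquad B\succeq9I\ \text{ on }v^\perp. \tag{4}
$$
Define
$$
\rho(x)=\min\{\|x\|,\|Px\|_B\},\qquad \xi_t=x_{t+1}-B^{-1}x_t,
$$
and note that $\|Px\|\le\rho(x)$.

*The error of a solve.* The vector $c(x)x$ is the $B$-orthogonal projection of $B^{-1}x$ onto the span of $x$. So it is at least as close to $B^{-1}x$ as either $0$ or $x$. By (4),
$$
\|B^{-1}x\|_B\le\|x\|,\qquad \|x-B^{-1}x\|_B=\|(I-B^{-1})Px\|_B\le\|Px\|_B .
$$
The initial error is thus at most $\rho(x)$. With $\delta_t=2^{-L}$ for $t<L$ and $\delta_t=1/8$ otherwise, this gives
$$
\mathbb E\|\xi_t\|_B\le\delta_t\,\mathbb E\rho(x_t). \tag{5}
$$

*The orthogonal component contracts.* By (4) again,
$$
\rho(x_{t+1})\le\|B^{-1}Px_t\|_B+\|P\xi_t\|_B\le\tfrac13\|Px_t\|+\|\xi_t\|_B .
$$
Take expectations and use (5). Since $\frac13+\delta_t\le\frac12$ and $\mathbb E\|x_0\|\le\sqrt d$,
$$
\mathbb E\|Px_t\|\le\mathbb E\rho(x_t)\le2^{-t}\sqrt d. \tag{6}
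$$
In particular, $\mathbb E\|Px_T\|\le\epsilon p^2/32$.

*The component along $v$ barely moves.* We have $v^\top x_{t+1}=v^\top x_t+v^\top\xi_t$ and $|v^\top\xi_t|\le\|\xi_t\|_B$. By (5) and (6),
$$
\mathbb E|v^\top(x_T-x_0)|\le\sqrt d\sum_{t\ge0}\delta_t2^{-t}\le3\sqrt d\,2^{-L}\le3p^2/32 .
$$

*Conclusion.* Consider the three events
$$
|v^\top x_0|<p/2,\qquad |v^\top(x_T-x_0)|>p/4,\qquad \|Px_T\|>\epsilon p/4 .
$$
The first has probability at most $0.4p$, because $v^\top x_0$ is standard normal. By Markov's inequality, the others have probabilities at most $3p/8$ and $p/8$. If none occurs, then $|v^\top x_T|\ge p/4$ and $\|Px_T\|\le\epsilon|v^\top x_T|$. ∎

## 3. A halving solver

**Proposition 3.** *Given $\lambda_1<\lambda\le2F$ and $0<\hat\mu\le\mu$, there is a halving solver with expected time*
$$
O\big(N+N^{3/4}(d\lambda F/\hat\mu^2)^{1/4}\big).
$$

Let $M$ be the random matrix equal to $Fa_ia_i^\top/\|a_i\|^2$ with probability $\|a_i\|^2/F$. Then $\mathbb EM=\Sigma$ and $\mathbb EM^2=F\Sigma$. With $V=\lambda F$, it follows that
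$$
\mathbb E\|(M-\Sigma)z\|^2\le V\|z\|^2\qquad\text{for all }z. \tag{7}
$$
Set
$$
m=\lceil N/d\rceil,\qquad \eta=\frac1{2\sqrt{mV}},\qquad h=m\eta,\qquad K=\Big\lceil\sqrt{8/(h\hat\mu)}\Big\rceil .
$$
Since $\lambda\le2F$, we have $0\preceq\eta B\preceq I$.

**An epoch from $y$.** Draw $J\in\{1,2,\dots\}$ from the geometric distribution with mean $m$. Set $w_0=y$. Using independent copies $M_j$ of $M$, iterate
$$
w_{j+1}=w_j-\eta\big[(\lambda I-M_j)(w_j-y)+By-b\big],
$$
and return $\mathrm{Epoch}(y)=w_J$.

**The solver.** Set $s_0=z_0=s$. For $k=1,\dots,K$, let
$$
y_k=\big(1-\tfrac1k\big)s_{k-1}+\tfrac1kz_{k-1},\qquad s_k=\mathrm{Epoch}(y_k),\qquad z_k=z_{k-1}+\tfrac k2(s_k-y_k).
$$
Return $s_K$.

*Proof of Proposition 3.* Subtracting $B^{-1}b$ from all iterates reduces to the case $b=0$.

*One step.* We now have
$$
w_{j+1}=(I-\eta B)w_j+\eta\zeta_j,\qquad \zeta_j=(M_j-\Sigma)(w_j-y).
$$
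For real $w,u$, for $\beta\in[0,1]$, and for $w'=(1-\beta)w$, expansion gives
$$
\beta u^2+(w-u)^2-\beta w'^2-(w'-u)^2=\beta(w-u)^2+\beta^2(1-\beta)w^2\ge0 .
$$
Apply this in each eigendirection of $\eta B$. The noise $\zeta_j$ has conditional mean zero, so it contributes only $\eta^2\,\mathbb E[\eta\|\zeta_j\|_B^2+\|\zeta_j\|^2]\le2\eta^2\,\mathbb E\|\zeta_j\|^2$. By (7), every fixed vector $u$ therefore satisfies
$$
\mathbb E\big[\eta\|w_{j+1}\|_B^2+\|w_{j+1}-u\|^2\big]\le\eta\|u\|_B^2+\mathbb E\Big[\|w_j-u\|^2+\tfrac1{2m}\|w_j-y\|^2\Big]. \tag{8}
$$

*One epoch.* Let $w=w_J$. Taking $u=y$ in (8) shows that $\mathbb E\|w_j-y\|^2$ grows at most like $(1+\frac1{2m})^j$. The probabilities $\Pr(J=j)$ decay like $(1-\frac1m)^j$, so $w$ has a finite second moment.

Average (8) over $j=J-1$. This index is $0$ with probability $1/m$, and otherwise has the law of $J$. Hence
$$
\mathbb E\big[\eta\|w\|_B^2+\|w-u\|^2\big]\le\eta\|u\|_B^2+\tfrac1m\|y-u\|^2+\big(1-\tfrac1m\big)\mathbb E\|w-u\|^2+\tfrac1{2m}\mathbb E\|w-y\|^2 .
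$$
Multiply by $m$ and use the parallelogram law in the form
$$
\|w-u\|^2-\tfrac12\|w-y\|^2=2\big\|\tfrac{w+y}2-u\big\|^2-\|y-u\|^2 .
$$
The result is
$$
\mathbb E\Big[h\|w\|_B^2+2\big\|\tfrac{w+y}2-u\big\|^2\Big]\le h\|u\|_B^2+2\|y-u\|^2. \tag{9}
$$

*Telescoping.* Condition on the first $k-1$ epochs. Apply (9) with $y=y_k$, $w=s_k$ and $u=(1-\frac1k)s_{k-1}$. Then $y-u=z_{k-1}/k$ and $\frac{w+y}2-u=z_k/k$. Multiplying by $k^2$ gives
$$
\mathbb E\big[hk^2\|s_k\|_B^2+2\|z_k\|^2\big]\le\mathbb E\big[h(k-1)^2\|s_{k-1}\|_B^2+2\|z_{k-1}\|^2\big].
$$
Therefore
$$
\mathbb E\|s_K\|_B^2\le\frac{2\|s\|^2}{hK^2}\le\frac{2\|s\|_B^2}{\mu hK^2}\le\frac14\|s\|_B^2 .
$$
By Jensen's inequality, this is a halving solver.

*Cost.* After $O(N)$ preprocessing, a row can be sampled in constant time by the alias method. An epoch computes $By$ once and takes $J$ steps of cost $O(d)$. Its cost is $O(N+dJ)$, which has mean $O(N)$. The number of epochs is $K=\lceil4(V/(m\hat\mu^2))^{1/4}\rceil$, which gives the stated bound. ∎

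**Proof of Theorem 1.** Under (1), we have $\lambda\le2F$ and $d\lambda F/\hat\mu^2=O(S)$. So a solver call has expected cost $O(W)$. The algorithm of Proposition 2 makes $L^2+3\lceil\log_2(1/\epsilon)\rceil$ calls, and each $c(x_t)$ costs $O(N)$. This gives the time bound in expectation.

To make it a worst-case bound, let $R\ge L$ be the total number of epochs, and abort if they need more than $4mR$ steps. This happens only if $4mR$ independent trials with success probability $1/m$ give fewer than $R$ successes. By Chernoff's bound, that has probability at most $e^{-R}\le p/32$. The total failure probability is less than $p$. ∎

**Remarks.** The proof that the solver halves the error works for every integer $m\ge1$. Taking $m=\lceil256V/\hat\mu^2\rceil$ gives $K=1$, which is plain SVRG with expected cost $O(N+S)$. So (2) also holds for inverse iteration with unaccelerated SVRG, as in [1]. The solver is linear in $(b,s)$ and $c$ is scale invariant, so an implementation may normalize each $x_t$ without changing the output.

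## 4. The online theorem

Now let $\Sigma=\mathbb E\,aa^\top$, and suppose we see only independent samples of $a$. Put $\nu=\|\mathbb E(aa^\top)^2\|/\lambda_1^2\ge1$. In this section, $V$ denotes a known bound with $\nu\lambda_1^2\le V=O(\nu\lambda_1^2)$.

Given these parameters and a vector with $G(x_0)\le1/\sqrt{10}$, Theorem 25 of [1] reaches accuracy $\epsilon$ with probability $1-p$ using
$$
O\Big(\frac{\nu\,(\log(1/p)+\log\log(1/\epsilon))}{\mathrm{gap}^2}+\frac{\nu}{p^2\,\mathrm{gap}\,\epsilon}\Big)
$$
samples. The merged paper [4] states $O(\nu/(\mathrm{gap}\,\epsilon))$ for constant $p$. The next theorem implies both.

**Theorem 4.** *Given (1) and $x_0$ with $G(x_0)\le1$, one can find a unit vector $x$ such that $x^\top\Sigma x\ge(1-\epsilon)\lambda_1$ with probability at least $1-p$. The algorithm uses $O(\nu/(p\,\mathrm{gap}\,\epsilon))$ samples, $O(d)$ time per sample and $O(d)$ memory.*

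*Proof.* Rescaling $a$ and the given parameters lets us assume $\mu=1$ in the analysis. Then (4) holds, $\lambda_1\ge8$, and $V\ge\lambda_1^2\ge\lambda$.

*The solver.* We use averaged SGD [15]. Given $b$ and $\delta\in(0,1]$, set $\eta=\hat\mu/(2V)$ and $r=\lceil16V/(\hat\mu\delta)^2\rceil$. Starting from $w_0=0$, and using fresh samples $a_j$, iterate
$$
w_{j+1}=w_j-\eta\big[(\lambda I-a_ja_j^\top)w_j-b\big]=(I-\eta B)w_j+\eta b+\eta\zeta_j .
$$
Return $\bar w=\frac1r\sum_{j<r}w_j$.

The vectors $\zeta_j=(a_ja_j^\top-\Sigma)w_j$ are martingale differences with $\mathbb E\|\zeta_j\|^2\le V\,\mathbb E\|w_j\|^2$. Since $\|I-\eta B\|\le1-\eta$, convexity of the square gives
$$
\mathbb E\|w_{j+1}\|^2\le(1-\eta+\eta^2V)\,\mathbb E\|w_j\|^2+\eta\|b\|^2 .
$$
As $\eta V\le\frac12$, induction gives $\mathbb E\|w_j\|^2\le2\|b\|^2$. Summing the updates gives
$$
B\bar w-b=\frac1r\sum_{j<r}\zeta_j-\frac{w_r}{\eta r}.
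$$
For a real random variable $Y$, write $[Y]=(\mathbb EY^2)^{1/2}$. Since $B\succeq I$,
$$
\big[\|\bar w-B^{-1}b\|_B\big]\le\big[\|B\bar w-b\|\big]\le\sqrt2\,\|b\|\Big(\sqrt{V/r}+\frac1{\eta r}\Big)\le\delta\|b\|. \tag{10}
$$

*The iteration.* Let $T\ge0$ be the least integer with $4^T\ge64\hat\mu/(\epsilon\lambda)$. For $t<T$, obtain $x_{t+1}=B^{-1}x_t+\xi_t$ by running the solver with $b=x_t$ and $\delta_t=2^{-t}\sqrt p/20$. Return $x_T/\|x_T\|$.

The iterates are linear in $x_0$, so we may assume $v^\top x_0=1$. Then $\|Px_0\|_B\le1$. By (10),
$$
\big[\|x_t\|\big]\le\sqrt2\prod_{j<t}(1+\delta_j)\le2,\qquad\text{and so}\qquad \big[\|\xi_t\|_B\big]\le2\delta_t .
$$
Write $x_T=B^{-T}x_0+Z$, where $Z=\sum_{t<T}B^{-(T-1-t)}\xi_t$. By (4),
$$
[v^\top Z]\le2\sum_{t<T}\delta_t\le0.2\sqrt p,\qquad \big[\|PZ\|_B\big]\le2\sum_{t<T}9^{-(T-1-t)}\delta_t\le0.3\sqrt p\,2^{-T}.
$$
Apply Markov's inequality to the squares. With probability at least $1-p$, both $|v^\top Z|\le\frac12$ and $\|PZ\|_B\le2^{-T}$. In that case $v^\top x_T\ge\frac12$ and $\|Px_T\|_B\le9^{-T}+2^{-T}$. Hence
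$$
\lambda_1-\frac{x_T^\top\Sigma x_T}{\|x_T\|^2}=\frac{x_T^\top(B-I)x_T}{\|x_T\|^2}\le\frac{\|Px_T\|_B^2}{(v^\top x_T)^2}\le16\cdot4^{-T}\le\epsilon\lambda_1 .
$$
If $T=0$, no samples are used. Otherwise the number of samples is
$$
O\Big(\frac{V4^T}{p\hat\mu^2}\Big)=O\Big(\frac V{p\,\hat\mu\,\epsilon\lambda}\Big)=O\Big(\frac\nu{p\,\mathrm{gap}\,\epsilon}\Big).\qquad∎
$$

## 5. Finding the shift

Like Theorems 16 and 17 of [1], Theorem 1 takes the shift as input. Section 6 of [1] finds a shift assuming exact linear solves. We follow the shrinking-shift idea of [1, 3], using inexact solves and accounting for their cost.

**Proposition 5.** *Let $\ell=\log(d/(p\,\mathrm{gap}))$. Given only $A$ and $p$, with probability at least $1-p$ one can find $\lambda,\hat\mu$ satisfying (1) in time $O((W+N\ell)\ell^2)$.*

This extra cost does not depend on $\epsilon$. For $p=d^{-10}$, it exceeds (2) by at most one factor of $\log(d/\mathrm{gap})$, and it is within (3) when $N\le S$. So both $\tilde O$ running times in the abstract of [1] hold with no knowledge of the spectrum.

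*Proof.* Start with $\lambda=2F$ and $\hat\mu=F$, so that $\mu/2\le\hat\mu\le\mu$. In stage $i=1,2,\dots$, let $q=p/(2i^2)$ and $T=\lceil C\log(d/q)\rceil$, where $C$ is a large absolute constant. Then do the following.

1. Draw a $d\times2$ standard Gaussian matrix $\Gamma$.
2. Apply $B^{-1}$ approximately $T$ times to each column. Each solve starts from $0$ and uses $6T$ halving calls. Let $X$ be the resulting matrix, with singular values $\sigma_1\ge\sigma_2$.
3. If $\sigma_2\le12^{-T}\sigma_1$, stop. Otherwise put $g=\sigma_1^{-1/T}$ and replace $(\lambda,\hat\mu)$ by $(\lambda-g/2,\ g/3)$.

To analyse one stage, scale so that $\mu=1$. The two largest eigenvalues of $B^{-1}$ are then $\beta_1=1$ and $\beta_2=\mu/(\mu+\Delta)$. A solve with right side $b$ has expected Euclidean error at most $64^{-T}\|b\|$. Each column therefore has expected norm at most $2\sqrt d$ throughout, and
$$
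\mathbb E\|X-B^{-T}\Gamma\|\le4T\sqrt d\,64^{-T}.
$$

Let $\Gamma_0$ be the $2\times2$ Gaussian matrix of coordinates of $\Gamma$ along the top two eigenvectors. If $\sigma_2(\Gamma_0)\le\tau$, then one of its columns lies within $\sqrt2\,\tau$ of the span of the other. This has probability $O(\tau)$. Combining this with Markov's inequality, for large $C$ we have with probability at least $1-q/2$ that
$$
\|X-B^{-T}\Gamma\|\le20^{-T},\qquad \|\Gamma\|\le\tfrac12\,1.1^T,\qquad \sigma_2(\Gamma_0)\ge2\cdot1.1^{-T}.
$$
For $j=1,2$, we have $\beta_j^T\sigma_2(\Gamma_0)\le\sigma_j(B^{-T}\Gamma)\le\beta_j^T\|\Gamma\|$. Singular values are $1$-Lipschitz in the operator norm, so
$$
2(\beta_j/1.1)^T-20^{-T}\le\sigma_j\le\tfrac12(1.1\beta_j)^T+20^{-T}.
$$
Thus $\sigma_j^{1/T}$ is within a factor $1.1$ of $\beta_j$ if $\beta_j\ge1/16$, and is at most $1.1/16$ otherwise. This has two consequences.

- If the stage stops, then $\beta_2\le1/9$, that is, $\mu\le\Delta/8$.
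- If it continues, then $\beta_2>1/16$, that is, $\mu>\Delta/15$. Also $g$ is within a factor $1.1$ of $\mu$. So the new distance $\mu'=\mu-g/2$ lies in $[0.45\mu,0.55\mu]$, and $\mu'/2\le g/3\le\mu'$.

The first stage continues, because there $\mu\ge F\ge\Delta$. The search therefore ends after $O(\ell)$ stages with $0.03\Delta\le\mu\le\Delta/8$, and (1) holds.

Each stage makes $O(\ell^2)$ solver calls. By Proposition 3 and the Chernoff bound used for Theorem 1, with probability at least $1-q/2$ its cost is
$$
O\Big(\ell^2\big(N+N^{3/4}(d\lambda F/\mu^2)^{1/4}\big)\Big).
$$
The quantity $\lambda/\mu^2=\lambda_1/\mu^2+1/\mu$ grows geometrically from stage to stage. The costs therefore sum to $O((N\ell+W)\ell^2)$. The failure probabilities sum to at most $\sum_ip/(2i^2)<p$. ∎
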